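\documentclass[11pt,oneside,reqno]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\barPhi}{\overline\Phi}
\newcommand{\some}{\text{ for some }}

\begin{document}
\title{A Sharp Gaussian--Poisson Comparison\\
for Self-Normalized Sums in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Under arbitrary coordinate dependence and bounded third moments, the
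joint Gaussian approximation of $d$ self-normalized sums is known to fail
once $d$ is of order $\sqrt n$. We prove a comparison that holds in every
dimension. Add an independent Poisson variable to each squared Gaussian
coordinate, with mean proportional to the scalar error term of Jing, Shao
and Wang. The joint exceedance probabilities of the resulting vector bound
those of the squared self-normalized sums, up to a factor $1+\eps$. The
inequality is nonasymptotic, assumes only finite variances, and has a
constant that depends on $\eps$ alone. In the Cram\'er zone it also holds
with the two vectors interchanged.

Under a marginal $q$th moment bound, $2<q\le3$, a refined form of the
bound is attained, up to the constant in the Poisson intensity, for every
correlation matrix with eigenvalues at least $n^{-(q-2)/q}$. This gives a
necessary and sufficient condition on an individual sequence of
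correlation matrices for Gaussian critical values to be valid. We also
find the exact limiting worst-case size of the Gaussian max-test in
polynomial dimension. An explicit correction, with an estimated
correlation matrix, gives valid simultaneous $t$-intervals under arbitrary
dependence whenever $\log d=o(n)$.

\section{Introduction}

A single $t$-statistic has nearly normal tails even when the data have few
moments. Simultaneous inference requires the joint tails of many such
statistics, whose dependence is usually neither weak nor known. We ask
what can be said about these joint tails when nothing is assumed about the
dimension or the dependence.

Let $X_1,\ldots,X_n$ be iid centered vectors in $\R^d$ with unit marginal
variances and correlation matrix $R$. Put
\[
 T_j=\frac{\sum_iX_{ij}}{(\sum_iX_{ij}^2)^{1/2}},\qquad 0/0=0,
 \qquad G\sim N_d(0,R).
\]
\citet[Remark~2.4]{QCS} conjectured that the maxima of $T$ and $G$ have
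asymptotically equal tails, uniformly in $d$ and $R$. The conjecture is
false \citep{WU,SZ}. Under bounded third moments, \citet{SZ} show that
uniform Gaussian approximation over rectangles holds exactly when
$d=o(\sqrt n)$. They recover exponential dimension by keeping the
correlations away from one. Without such a restriction, they record only
the Bonferroni bound, which ignores the dependence.

We show that the Gaussian reference is missing one explicit term. Under
third moments our main inequality reads
\begin{equation}\label{eq:intro}
 \Pp\Big(\max_jT_j^2>b^2\Big)\le(1+\eps)\,
 \Pp\Big(\max_j\{G_j^2+N_j\}>b^2\Big),\qquad b\ge1.
\end{equation}
Here the $N_j$ are Poisson variables with means
$C_\eps\E|X_{1j}|^3b^3/\sqrt n$, independent of $G$ and of one another. The
inequality holds for all $n$, all $d$ and all joint laws. Thus the joint
law enters only through $R$, and everything else is controlled by the
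marginals.

The form of the correction is suggested by the identity
\begin{equation}\label{eq:legendre}
 T_j^2=\sup_{u\in\R}\ \sum_{i=1}^n
 \Big\{\frac{2uX_{ij}}{\sqrt n}-\frac{u^2X_{ij}^2}n\Big\}.
\end{equation}
For fixed $u>0$, the ordinary observations contribute about $2u G_j-u^2$.
No summand exceeds one, and an observation equal to $\sqrt n/u$
contributes exactly one. A third-moment bound allows the expected number
of such observations in a column to be of order $u^3/\sqrt n$. This
suggests the variable
\[
 \sup_u\big\{2u|G_j|-u^2+\Pi_j(\kappa u^3/\sqrt n)\big\},
\]
with $\Pi_j$ a unit-rate Poisson process. Theorem~\ref{thm:sharp} shows
that these variables describe the least favourable law for each given $R$,
up to the value of $\kappa$.

\subsection{Related work}

\paragraph{Gaussian limits for the unmodified statistic.}
The closest work is \citet{SZ}. It gives sharp dimension conditions over
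three kinds of class: all correlation matrices, those with a gap
$R_{jk}\le1-a$, and those with a gap inside each group of a partition.
Earlier results cover independent coordinates \citep{DAS}, restricted
correlations \citep{QCS}, and moment bounds on $\max_j|X_{1j}|$
\citep{CTUK}. Relative errors and bootstrap calibration are also studied
in the recent preprint arXiv:2612.11551. These results use a Gaussian
reference, which by the counterexamples cannot cover arbitrary dimension
and dependence under marginal moments. Our bound covers that case, and our
criterion applies to one sequence of matrices at a time.

\paragraph{Other statistics.}
For ordinary sums with light tails, \citet{GZ}, \citet{LM} and
\citet{CCKK} obtain Gaussian approximations under unrestricted covariance,
the last two at nearly the rate $n^{-1/2}$. Heavy tails can be handled by
winsorizing. Under third moments, \citet{KOCK} shows that winsorized means
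are approximately $N_d(0,R)$ when $\log d=o(n^{1/7})$, and that no
statistic achieves this uniformly in a larger range. Our inequalities do
not conflict with that barrier, because their reference law is not
Gaussian. Table~\ref{tab} compares the conclusions.

\begin{table}[ht]
\centering\small
\caption{Results under bounded marginal third moments.}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Source & Conclusion & Dependence & Dimension\\
\midrule
\citet{SZ} & Gaussian limit for $T$ & arbitrary & $d=o(\sqrt n)$\\
\citet{SZ} & Gaussian limit for $T$ & fixed gap & $\log d=o(n^{1/3})$\\
\citet{KOCK} & Gaussian limit, winsorized & arbitrary & $\log d=o(n^{1/7})$\\
\midrule
Theorem~\ref{thm:main} & Gaussian--Poisson bound for $T$ & arbitrary & any $d$\\
Corollary~\ref{cor:feasible} & valid critical values, $R$ estimated & arbitrary & $\log d=o(n)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Scalar inequalities and comparison arguments.}
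Our Poisson means are multiples of the error term in the scalar theorem of
\citet{JSW}. Quadratic linearizations such as \eqref{eq:legendre} are
standard in that theory; see also \citet{SHAO}. For scalar sums bounded
above, a Gaussian-plus-Poisson majorant appears in \citet{PIN}. We use the
Lindeberg method as formulated by \citet{CHAT}. Three ideas come from
\citet{SZ}: one observation raises the squared ratio by at most one;
weights computed from the other rows reduce remainders to marginal
moments; and rare marks give lower bounds. The Gaussian boundary estimate
is a relative form of the argument in \citet{CCK} and
\citet[Lemma~5.4]{SZ}.

\subsection{Proof outline}

\paragraph{A test function that grows during the replacement.}
By \eqref{eq:legendre}, an exceedance by $T$ is an exceedance by one of
many ordinary sums $z_v$ whose increments are at most one. We detect it
with the test $1-1/\{1+\sum_v\psi_v(z_v)\}$, where $\psi_v$ is essentially
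\[
 \psi(z)=\sum_{k\ge0}\frac{\lambda^k}{k!}\,\chi(z+k)^3
\]
and $\chi$ is a smooth step. The error in replacing one row is controlled
by $\psi(z+1)$. This can be far larger than $\psi(z)$, so the errors cannot
simply be added. However, $\psi(z+1)=\partial_\lambda\psi(z)$. We therefore
multiply $\lambda$ by $1+1/n$ at each replacement, and the resulting
increase of the test pays for the error. Each step is then an exact
inequality. After $n$ steps $\lambda$ has grown by a factor at most $e$,
and $\psi$ is bounded by a Poisson tail.

\paragraph{Attaining the bound.}
The best size for an outlier depends on the Gaussian part of its column,
which is random. We give each column a single outlier size, chosen at
random. Averaging shows that some deterministic choice reproduces every
term of the upper bound, with a smaller intensity.

Section~\ref{sec:main} states the results and Section~\ref{sec:proofs}
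proves them. The replacement inequality and the Gaussian boundary estimate
are proved in Section~\ref{sec:lemmas}. Appendix~\ref{app} contains the
derivations for the inference statements.

\section{Main results}\label{sec:main}

\subsection{The model}

Throughout, the rows are iid and centered with unit marginal variances,
and $R$ may be singular. The condition on the variances costs nothing,
since $T$ is invariant under rescaling of the columns. Write
$S_j=n^{-1/2}\sum_iX_{ij}$ and $Q_j=n^{-1}\sum_iX_{ij}^2$, so that
$T_j=S_j/\sqrt{Q_j}$. Define
\[
 \omega(y)=y^2\wedge|y|^3,\qquad
 \Delta_j(u)=n\,\E\,\omega(uX_{1j}/\sqrt n),\qquad u\ge0.
\]
The ratio $\Delta_j(u)/u^2=\E[X_{1j}^2(1\wedge u|X_{1j}|/\sqrt n)]$ is
nondecreasing in $u$. Since $\E[X_{1j}^2;|X_{1j}|\ge1/2]\ge3/4$, we also
have
\begin{equation}\label{eq:Delta}
 \Delta_j(2u)\le8\Delta_j(u),\qquad
 \Delta_j(u)\ge\tfrac34u^2\Big(1\wedge\frac u{2\sqrt n}\Big).
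\end{equation}

For $2<q\le3$, let $\mathcal P_q(K)$ be the class of row laws on $\R^d$
with $\max_j\E|X_{1j}|^q\le K$. Let $\mathcal P_q(K,R)$ be the subclass
with correlation matrix $R$. On these classes
\begin{equation}\label{eq:mu}
 \Delta_j(u)\le K\mu(u),\qquad \mu(u):=u^qn^{1-q/2}.
\end{equation}
We write $Z$ for a standard normal variable, with density $\phi$ and upper
tail $\barPhi$. The processes $\Pi_1,\ldots,\Pi_d$ are independent
unit-rate Poisson processes, independent of everything else.

\subsection{A comparison in every dimension}

\begin{theorem}[Gaussian--Poisson comparison]\label{thm:main}
For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$,
such that the following holds. Let $n,d\ge1$ and $b_1,\ldots,b_d\ge1$, and
put $N_j=\Pi_j(C_\eps\Delta_j(b_j))$. Then
\begin{equation}\label{eq:upper}
 \Pp(T_j^2>b_j^2\some j)\le(1+\eps)\,\Pp(G_j^2+N_j>b_j^2\some j).
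\end{equation}
If $C_\eps\Delta_j(b_j)\le1$ for every $j$, then also
\begin{equation}\label{eq:reverse}
 \Pp(G_j^2>b_j^2\some j)\le(1+\eps)\,\Pp(T_j^2+N_j>b_j^2\some j).
\end{equation}
\end{theorem}

There is no additive error, so the inequalities remain informative for
exponentially small probabilities. Under third moments, the condition for
\eqref{eq:reverse} holds throughout the Cram\'er zone $b_j=o(n^{1/6})$.
There each $N_j$ is zero with probability tending to one. The correction
matters only when many coordinates are close to their thresholds at the
same time.

\subsection{The least favourable law for a given correlation matrix}

For $b\ge1$ and $\kappa\ge0$, define
\[
 p_\kappa(b,R)=\Pp\Big(\max_{j\le d}\ \sup_{0\le u\le2b}
 \big\{2u|G_j|-u^2+\Pi_j(\kappa\mu(u))\big\}>b^2\Big).
\]
This is nondecreasing in $\kappa$, and $p_0(b,R)=\Pp(\max_j|G_j|>b)$.

\begin{theorem}[Sharpness for each correlation matrix]\label{thm:sharp}
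Fix $2<q\le3$, $K>\E|Z|^q$ and $\eps\in(0,1)$. Let $R_n$ be correlation
matrices of order $d_n$, and let $b_n\ge1$. Suppose that
\begin{equation}\label{eq:range}
 \log d_n+b_n^2=o(n^{(q-2)/q}),\qquad
 \lambda_{\min}(R_n)\ge n^{-(q-2)/q}.
\end{equation}
Then, for all large $n$,
\begin{equation}\label{eq:sharp}
 (1-\eps)\,p_{\kappa_1}(b_n,R_n)
 \le\sup_{\mathcal P_q(K,R_n)}\Pp\Big(\max_j|T_j|>b_n\Big)
 \le(1+\eps)\,p_{\kappa_2}(b_n,R_n),
\end{equation}
where $\kappa_1=c_\eps(K^{1/q}-\|Z\|_q)^q$, $\kappa_2=C_\eps K$, and
$c_\eps,C_\eps>0$ depend only on $\eps$. The upper bound holds for every
$n$, without \eqref{eq:range}.
\end{theorem}

The lower bound needs some condition on the spectrum. If $R$ has rank one,
all coordinates agree up to sign and cannot have separate outliers. Since
$\kappa_1\to\infty$ as $K\to\infty$, the theorem immediately gives the
following criterion.

\begin{corollary}[When Gaussian critical values are valid]\label{cor:iff}
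Assume \eqref{eq:range}. The bound
\[
 \limsup_{n\to\infty}\ \sup_{\mathcal P_q(K,R_n)}
 \frac{\Pp(\max_j|T_j|>b_n)}{\Pp(\max_j|G_j|>b_n)}\le1
\]
holds for every $K>\E|Z|^q$ if and only if
$p_\kappa(b_n,R_n)/p_0(b_n,R_n)\to1$ for every $\kappa>0$.
\end{corollary}

The condition involves only $R_n$, $b_n$, $n$ and $q$. It characterizes
the direction of the approximation that determines the level of a test. We
do not characterize the opposite direction, and we claim no sharpness for
$q>3$.

\subsection{Interpretation for mean inference}

Fix $0<\alpha<0.3$. Let $c_\alpha(R)$ be the $(1-\alpha)$-quantile of
$\max_j|G_j|$, and let $z_\alpha$ be that of $|Z|$. Then
$c_\alpha(R)\ge z_\alpha>1$.

\paragraph{The size of the Gaussian test.}
In polynomial dimension the worst case has an explicit limit.

\begin{corollary}\label{cor:poly}
Fix $2<q\le3$ and $K>\E|Z|^q$. Let $d=\lfloor n^\beta\rfloor$, where
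$2\beta/(q-2)$ is positive and not an integer, and put
$k=\lfloor2\beta/(q-2)\rfloor$. For $0\le h\le k$,
\[
 \sup_{\mathcal P_q(K)}\Pp\Big(\max_jT_j^2>c_\alpha(R)^2+h\Big)
 \longrightarrow\Pp(Z^2+k-h>z_\alpha^2).
\]
\end{corollary}

For $q=3$ and $h=0$, the nominal five percent test has the following
limiting size.
\[
\begin{array}{c|ccccc}
 \beta&(0,\frac12)&(\frac12,1)&(1,\frac32)&(\frac32,2)&(2,\infty)\\[2pt]
 \hline
 \text{size}&0.050&0.092&0.175&0.359&1
\end{array}
\]
Adding $k$ to the squared critical value restores the level, and no
smaller constant does.

\paragraph{A correction with estimated correlations.}
The same correction works in every subexponential dimension.

\begin{corollary}\label{cor:feasible}
Fix $2<q\le3$, $K<\infty$ and $\gamma>0$. Suppose $L=\log(2d)=o(n)$, and
put
\[
 k_n(\gamma)=\Big\lfloor\frac{(2+\gamma)L}{(q-2)\log(n/L)}\Big\rfloor.
\]
Let $\widehat R$ be the median-of-means estimator of
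Appendix~\ref{app:feasible}, and let
$x=c_\alpha(\widehat R)^2+k_n(\gamma)$. Then
\[
 \limsup_{n\to\infty}\ \sup_{\mathcal P_q(K)}
 \Pp\Big(\max_jT_j^2>x\Big)\le\alpha.
\]
\end{corollary}

The estimator uses neither the means, the variances nor $K$. Hence, for
data with unknown means, the intervals
$\bar X_j\pm s_j\{x/(n-x)\}^{1/2}$, where
$s_j^2=n^{-1}\sum_i(X_{ij}-\bar X_j)^2$, have simultaneous coverage at
least $1-\alpha-o(1)$. The correction is $o(\log d)$, whereas the squared
Bonferroni value is about $2\log d$ whatever the dependence.

\paragraph{The earlier dimension conditions.}
Appendix~\ref{app:earlier} shows that the Poisson term in \eqref{eq:upper}
is negligible at $b=c_\alpha(R)$ in two cases. One is $d=o(n^{(q-2)/2})$.
The other is $R_{jk}\le1-a_n$ for $j\ne k$, with
$a_n\log\{1/\mu(b)\}\to\infty$. For $q=3$, these cases include the three
regimes of \citet{SZ}: $d=o(\sqrt n)$; a fixed gap with
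$\log d=o(n^{1/3})$; and $a_n\log n\to\infty$ with $\log d\le n^\beta$,
$\beta<1/3$.

\section{Proofs of the main results}\label{sec:proofs}

Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:sharp}
follow from one proposition, proved in Section~\ref{sec:upper}.
Section~\ref{sec:lower} constructs the laws for the lower bound.

\subsection{The comparison inequalities}\label{sec:upper}

\begin{proposition}\label{prop:core}
For $0<\delta\le1/16$ there is $C_\delta$ with the following property. For
$b_1,\ldots,b_d\ge1$, put
$E_j(t)=\sup_{0\le u\le2b_j}\{2ut-u^2+\Pi_j(C_\delta\Delta_j(u))\}$. Then
\begin{equation}\label{eq:coreA}
 \Pp(|T_j|>b_j\some j)\le(1+5\delta)\,
 \Pp(E_j(|G_j|)>b_j^2-2\delta\some j).
\end{equation}
If $C_\delta\Delta_j(b_j)\le1$ for all $j$, then
\begin{equation}\label{eq:coreB}
 \Pp(|G_j|>b_j\some j)\le(1+5\delta)\,
 \Pp\big(T_j^2+\Pi_j(C_\delta\Delta_j(2b_j))>b_j^2-2\delta\some j\big).
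\end{equation}
\end{proposition}

In the proof we choose a large $A$, then a small $\eta$, and finally
$C_\delta$. All three depend only on $\delta$. We may assume
\begin{equation}\label{eq:small}
 \Delta_j(b_j)\le\eta b_j^2\qquad\text{for every }j.
\end{equation}
For \eqref{eq:coreB} this follows from the hypothesis once
$C_\delta\ge1/\eta$. For \eqref{eq:coreA}, suppose it fails at $j$. For
large $C_\delta$ we then have $\Pi_j(C_\delta\Delta_j(b_j))\ge2b_j^2$ with
probability at least $1-\delta$. Taking $u=b_j$ shows that the right side
of \eqref{eq:coreA} is at least one. By \eqref{eq:Delta}, condition
\eqref{eq:small} implies $b_j\le3\eta\sqrt n$.

\subsubsection{The test functions}

Let $V$ be a finite set of indices $v=(j,\sigma,u)$, where $\sigma=\pm1$
and $u$ belongs to the grid
\[
 \mathcal U_j=\{2b_j(1-\sqrt\delta/b_j)^l:l=0,1,\ldots\}.
\]
Put $\tau=u/\sqrt n$. For an original row $X$ and a Gaussian row
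$G'\sim N_d(0,R)$, define
\[
 Y_v=2\sigma\tau X_j-\tau^2X_j^2,\qquad
 \bar Y_v=\max(Y_v,-1/4),\qquad
 Y^\circ_v=2\sigma\tau G'_j-\tau^2.
\]
Note that $Y_v\le\bar Y_v\le1$. Starting from $\delta-b_j^2$ and adding
$n$ independent copies of $Y$ or of $Y^\circ$ gives, respectively,
\[
 z^T_v=2\sigma uS_j-u^2Q_j-b_j^2+\delta,\qquad
 z^G_v=2\sigma uG_j-u^2-b_j^2+\delta.
\]

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-\delta]$ and
$\chi=1$ on $[0,\infty)$. For $v\in V$ and $0\le i\le n$, set
$m=\lceil5b_j^2\rceil$, $r_i=(1+1/n)^i\in[1,e]$, and
\begin{equation}\label{eq:psi}
 \lambda=r_iA\Delta_j(u),\qquad
 c_k=\frac{r_i}\delta\frac{\lambda^k}{k!},\qquad
 \psi_{v,i}(z)=\sum_{k=0}^{m-1}c_k\chi(z+k)^3+c_m.
\end{equation}
The test function at step $i$ is
\[
 F_i(z)=\varphi\Big(\sum_{v\in V}\psi_{v,i}(z_v)\Big),\qquad
 \varphi(x)=\frac x{1+x},\qquad z\in\R^V.
\]
It is nondecreasing in every coordinate.

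\subsubsection{Replacing the rows}

Lemma~\ref{lem:step} shows that, for all $z\in\R^V$ and $i<n$,
\begin{equation}\label{eq:step}
 \E F_i(z+\bar Y)\le\E F_{i+1}(z+Y^\circ),\qquad
 \E F_i(z+Y^\circ)\le\E F_{i+1}(z+\bar Y).
\end{equation}
Apply the first inequality to each row in turn, conditionally on the other
rows, and use $Y\le\bar Y$. This gives
\begin{equation}\label{eq:telA}
 \E F_0(z^T)\le\E F_n(z^G).
\end{equation}

For the other direction we must remove the floor at $-1/4$. Fix $z$ and
$i$, and write
\[
 \bar x=\sum_v\psi_{v,i}(z_v+\bar Y_v),\quad
 x_0=\sum_v\psi_{v,i}(z_v-\tfrac14),\quad
 x_1=\sum_v\psi_{v,i}(z_v-\tfrac14)\1_{\{Y_v<-1/4\}}.
\]
Then $x_1\le x_0\le\bar x$ and $F_i(z+Y)\ge\varphi(\bar x-x_1)$. By
concavity,
\[
 \varphi(\bar x)-\varphi(\bar x-x_1)\le\varphi(x_0)-\varphi(x_0-x_1)
 \le(x_1/x_0)\varphi(x_0).
\]
Since $x_0$ is deterministic, $\E F_i(z+Y)\ge(1-p)\E F_i(z+\bar Y)$ with
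$p=\max_v\Pp(Y_v<-1/4)$. The event $Y_v<-1/4$ forces $\tau|X_j|>1/9$.
Hence $p\le9^3\max_j\Delta_j(2b_j)/n\le\delta/n$ under the hypothesis of
\eqref{eq:coreB}, for large $C_\delta$. The second inequality in
\eqref{eq:step} now gives
\begin{equation}\label{eq:telB}
 (1-\delta)\,\E F_0(z^G)\le\E F_n(z^T).
\end{equation}

\subsubsection{The initial test}

Suppose $|T_j|>b_j$ and $Q_j\ge1/4$. Since $b_j/\sqrt{Q_j}\le2b_j$, there
is $u\in\mathcal U_j$ with $|u\sqrt{Q_j}-b_j|\le\sqrt\delta$. If $\sigma$
is the sign of $S_j$, then
\[
 2\sigma uS_j-u^2Q_j\ge b_j^2-(u\sqrt{Q_j}-b_j)^2\ge b_j^2-\delta.
\]
Thus $z_v^T\ge0$ and $\psi_{v,0}(z_v^T)\ge1/\delta$. Let $V$ increase to
the full index set. Monotone convergence yields
\begin{equation}\label{eq:start}
 \Pp(|T_j|>b_j\some j)\le(1+\delta)\sup_V\E F_0(z^T)
 +\sum_j\Pp(Q_j<1/4).
\end{equation}
The same bound holds for $G$ and $z^G$, without the last sum.

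\subsubsection{The final test}

Fix $j$ and omit it from the notation. Let $(S,Q,z)$ be either
$(G_j,1,z^G)$ or $(S_j,Q_j,z^T)$, and put $t=|S|/\sqrt Q$. In the first
case, let $\pi_j$ be the conditional probability, given $G$, of the $j$th
event on the right of \eqref{eq:coreA}. In the second, define it from
\eqref{eq:coreB}, given the sample. We claim that
\begin{equation}\label{eq:end}
 \pi_j\ge\min\Big\{1-\delta,\ \sum_{\sigma,u}\psi_{v,n}(z_v)\Big\}.
\end{equation}
If $t^2>b^2-2\delta$, then $\pi_j=1$. So assume $t^2\le b^2-2\delta$.

Call $(u,k)$, with $u\in\mathcal U_j$ and $1\le k\le m$, admissible if
$k=m$ or
\[
 t^2-(u\sqrt Q-t)^2+k>b^2-2\delta.
\]
Every nonzero term of $\psi_{v,n}(z_v)$ corresponds to an admissible pair.
For each $k$ that occurs, let $u_k$ be the largest admissible $u$. Then
\begin{equation}\label{eq:count}
 \sum_{u:\,(u,k)\text{ admissible}}(u/u_k)^2\le5\sqrt{k/\delta}.
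\end{equation}
Indeed, if $k\ge b^2/16$, the whole geometric series is at most
$b/\sqrt\delta\le4\sqrt{k/\delta}$. If $k<b^2/16$, admissibility gives
$t\ge0.9b$ and $|u\sqrt Q-t|<\sqrt k<b/4$. This confines $\log u$ to an
interval of length $4\sqrt k/b$, and the grid has logarithmic spacing at
least $\sqrt\delta/b$.

Since $\Delta(u)\le(u/u_k)^2\Delta(u_k)$ for $u\le u_k$, \eqref{eq:count}
shows that, for some $B=B(\delta)$,
\[
 \sum_{\sigma,u}\psi_{v,n}(z_v)
 \le\frac{10e}\delta\sum_k\sqrt{k/\delta}\,\frac{\{eA\Delta(u_k)\}^k}{k!}
 \le\max_k\frac{\{B\Delta(u_k)\}^k}{k!}.
\]
The $j$th event occurs whenever $\Pi_j(C_\delta\Delta(u_k))\ge k$. For
$k=m$ in the Gaussian case, this uses $2ut-u^2\ge-4b^2$.

Finally, with $M=(e/\delta)^2$, every $\nu>0$ and integer $k\ge1$ satisfy
\[
 \Pp(\Pi_j(M\nu)\ge k)\ge\min\{1-\delta,\ \nu^k/k!\}.
\]
If $M\nu\le k\log M$, the mass at $k$ is already at least $\nu^k/k!$.
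Otherwise $\Pp(\Pi_j(M\nu)<k)\le e^{k-M\nu/2}\le\delta$. This proves
\eqref{eq:end} for $C_\delta\ge MB$.

Because $\varphi(x)\le1-e^{-x}$, it follows from \eqref{eq:end} that
\begin{equation}\label{eq:final}
 (1-\delta)F_n(z)\le1-\prod_j(1-\pi_j).
\end{equation}
The right side is the conditional probability of the union. Together with
\eqref{eq:telB} and \eqref{eq:start}, this proves \eqref{eq:coreB}.

\subsubsection{Small denominators and completion of the proof}

It remains to absorb the last sum in \eqref{eq:start}, with no bound on
$d$. Put $\Lambda=\Delta_j(b_j)/b_j^2\le\eta$ and
$\ell=2\Lambda\sqrt n/b_j$. The formula for $\Delta_j(u)/u^2$ gives
$\E[X_{1j}^2;|X_{1j}|>\ell]\le1/2$. Chernoff's bound for the truncated
squares therefore gives
\[
 \Pp(Q_j<1/4)\le e^{-n/(16\ell^2)}=e^{-b_j^2/(64\Lambda^2)}.
\]
On the other hand,
\[
 \pi_j^0:=\Pp\{\Pi_j(\Delta_j(b_j))\ge m\}
 \ge e^{-b_j^2}(\Lambda/6)^{6b_j^2}.
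\]
Hence $\Pp(Q_j<1/4)\le\delta^2\pi_j^0$ when $\eta$ is small.

Let $P_*$ be the probability on the right of \eqref{eq:coreA}, and let
$s=\sum_j\pi_j^0$. Taking $u=b_j$ shows that $P_*\ge1-e^{-s}\ge s/(1+s)$.
If $s\ge1/\delta$, then \eqref{eq:coreA} is trivial. Otherwise
$\delta^2s\le2\delta P_*$. By \eqref{eq:start}, \eqref{eq:telA} and
\eqref{eq:final}, the left side of \eqref{eq:coreA} is then at most
$\{(1+\delta)/(1-\delta)+2\delta\}P_*$. This proves
Proposition~\ref{prop:core}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in
Theorem~\ref{thm:sharp}]
Conditionally on the Poisson processes, Lemma~\ref{lem:shift} removes the
term $-2\delta$ from \eqref{eq:coreA}, at the cost of a factor
$e^{2\sqrt{2\delta}}$. Choose $\delta$ small in terms of $\eps$, and put
$C_\eps=64C_\delta$. The upper bound in \eqref{eq:sharp} then follows from
\eqref{eq:mu}. Inequality \eqref{eq:upper} follows from
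$E_j(t)\le t^2+\Pi_j(8C_\delta\Delta_j(b_j))$.

For \eqref{eq:reverse}, use Lemma~\ref{lem:shift} to raise the Gaussian
thresholds to $b_j'=(b_j^2+2\delta)^{1/2}\le2b_j$. Then apply
\eqref{eq:coreB} at these thresholds, noting that
$\Delta_j(2b_j')\le64\Delta_j(b_j)$.
\end{proof}

\subsection{The lower bound for a prescribed correlation matrix}
\label{sec:lower}

Omit the index $n$ from $b_n$, $d_n$ and $R_n$, and fix $0<\delta\le1/16$.
All statements below are for large $n$, uniformly in $j$. Put
\[
 \kappa_0=\tfrac14(K^{1/q}-\|Z\|_q)^q,\qquad
 v_0=2\kappa_0\mu(2b)/(2b)^2.
\]
By \eqref{eq:range}, $\mu(2b)\to0$ and $v_0=o(n^{-(q-2)/q})$. In
particular, $R-v_0I$ is a covariance matrix.

\subsubsection{The row laws}

Let $\mathcal U=\{\sqrt\delta,2\sqrt\delta,\ldots\}\cap(0,2b)$. For
$u\in\mathcal U$, a mark of type $u$ is a symmetric variable with the
following law. It equals each of $\pm\sqrt n/u$ with probability
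$\kappa_0\mu(u)/n$. It equals each of $\pm\sqrt n/(2b)$ with the
probability that makes its variance exactly $v_0$; this probability lies
in $[0,\kappa_0\mu(2b)/n]$. Otherwise it is zero. Its $q$th absolute moment
is at most $4\kappa_0$.

Given types $u_1,\ldots,u_d$, let $X_{ij}=W_{ij}+\xi_{ij}$. Here the $W_i$
are $N_d(0,R-v_0I)$, the $\xi_{ij}$ are marks of type $u_j$, and all are
independent. By Minkowski's inequality this row law belongs to
$\mathcal P_q(K,R)$.

Choose the types independently, with $\Pp(u_j=u)$ proportional to
$e^{-|u-b|}$. The normalizing constant is at most $C/\sqrt\delta$. The
supremum in \eqref{eq:sharp} is at least the exceedance probability
averaged over the types.

Let $S_j^W,Q_j^W$ be formed from $W$, and put $\ell=\log(nd)+b^2$. By
chi-square tail bounds, the event
$\mathcal G=\{\max_jQ_j^W\le1+C\sqrt{\ell/n}\}$ fails with probability at
most $e^{-\ell}=o(\Pp(|Z|>b))$. Moreover $b^2\sqrt{\ell/n}\to0$, because
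$\ell=o(n^{1/3})$. Condition on an array $W$ in $\mathcal G$. The events
$\{|T_j|>b\}$ are then independent; call their probabilities $\pi_j$.

\subsubsection{The exceedance probability of one column}

Put $t=|S_j^W|$. If $t^2>b^2+\delta$, then $|T_j|>b$ whenever all marks in
the column vanish, so $\pi_j=1-o(1)$.

Suppose $t^2\le b^2+\delta$. For $u\in\mathcal U$, let $k=k(u)$ be the
least integer with
\[
 2ut-u^2+k>b^2+\delta.
\]
Then $1\le k\le7b^2$. Also $|u-t|$ and $|t-b|$ are at most $\sqrt k$, so
$|u-b|\le2k$.

Let $\sigma$ be the sign of $S_j^W$. Given $u_j=u$, consider the event
that exactly $k$ marks are nonzero and all of them equal
$\sigma\sqrt n/u$. Its probability is at least
$\{\kappa_0\mu(u)/2\}^k/(2\,k!)$. On this event their positions form a
uniform $k$-subset $I$, and
\[
 \E\Big(\sum_{i\in I}W_{ij}\Big)^2\le kQ_j^W+k^2t^2/n\le2k.
\]
Thus $|\sum_IW_{ij}|\le2\sqrt k$ with conditional probability at least
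$1/2$. In that case \eqref{eq:legendre} gives
\[
 T_j^2\ge2ut-u^2Q_j^W+k-\frac{2u\sigma}{\sqrt n}\sum_{i\in I}W_{ij}
 \ge2ut-u^2+k-o(1)>b^2.
\]
Summing over the types, we obtain a constant $c_\delta>0$ such that
\begin{equation}\label{eq:pilower}
 \pi_j\ge\sum_{u\in\mathcal U}
 \frac{\{c_\delta\kappa_0\mu(u)\}^{k(u)}}{k(u)!}.
\end{equation}

\subsubsection{Comparison with the Gaussian--Poisson variable}

Set $\kappa_1=c_\delta\kappa_0/9$ and $G_j=S_j^W+\sqrt{v_0}Z_j$, with
independent standard normal $Z_j$. Then $G\sim N_d(0,R)$. Let $\pi_j'$ be
the conditional probability, given $W$, that
\begin{equation}\label{eq:event}
 2u_0|G_j|-u_0^2+\Pi_j(\kappa_1\mu(u_0))>b^2+3\delta
 \quad\some u_0\in[0,2b].
\end{equation}
We show that $\pi_j'\le\pi_j$ when $t^2\le b^2+\delta$.

On the event \eqref{eq:event}, there is $u\in\mathcal U$ with
\[
 2u|G_j|-u^2+\Pi_j(8\kappa_1\mu(u))>b^2+2\delta.
\]
If $|G_j|\ge2b$, take the largest grid point. Otherwise we may assume
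$u_0\ge|G_j|$, and we take the largest grid point not exceeding $u_0$, or
$\sqrt\delta$ if there is none. Then $u_0\le2u$ and
$(u-|G_j|)^2\le(u_0-|G_j|)^2+\delta$, as required.

Put $L_u=\lceil(2u\sqrt{v_0}|Z_j|-\delta)_+\rceil$, so that
$2u|G_j|\le2ut+\delta+L_u$. The last display then implies
$\Pi_j(8\kappa_1\mu(u))+L_u\ge k(u)$. We have
$u^2v_0\le2\kappa_0\mu(u)^{2/q}$ and $\mu(u)\le\mu(2b)\to0$. Hence, for
every integer $l\ge1$,
\[
 \Pp(L_u\ge l)\le\exp\Big\{-\frac{\delta^2l^2}{8u^2v_0}\Big\}
 \le\frac{\{\kappa_1\mu(u)\}^l}{l!}.
\]
Also $\Pp(\Pi_j(\nu)\ge l)\le\nu^l/l!$. The binomial theorem and
\eqref{eq:pilower} now give
\[
 \pi_j'\le\sum_{u\in\mathcal U}
 \frac{\{9\kappa_1\mu(u)\}^{k(u)}}{k(u)!}\le\pi_j.
\]

On $\mathcal G$, therefore, either some $\pi_j$ is $1-o(1)$ or
$\pi_j'\le\pi_j$ for all $j$. In both cases
\[
 1-\prod_j(1-\pi_j)\ge(1-o(1))\Big\{1-\prod_j(1-\pi_j')\Big\}.
\]
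Take expectations, and remove the term $3\delta$ by Lemma~\ref{lem:shift}.
The supremum in \eqref{eq:sharp} is thus at least
$\{e^{-2\sqrt{3\delta}}-o(1)\}\,p_{\kappa_1}(b,R)$. Choosing $\delta$ small
completes the proof of Theorem~\ref{thm:sharp}.\qed

\section{Replacement lemmas and a Gaussian boundary estimate}
\label{sec:lemmas}

In the first two subsections we use the notation of
Section~\ref{sec:upper} and assume \eqref{eq:small}. The constants $C$
depend only on $\delta$, and not on $A$ or $\eta$. Besides $\omega$, we use
\[
 H(x)=|x|\wedge|x|^{3/2},\qquad
 J(x)=\Big(\frac1{1+x}-2\Big)_+\quad(x>-1).
\]
The function $J$ is convex. Each of $\omega$ and $H$ is within a factor two
of a convex function, namely $|x|^3/(1+|x|)$ and
$|x|^{3/2}/(1+|x|^{1/2})$. All of these vanish at zero.

\subsection{Estimates for one coordinate}

Fix $v$ and $i<n$, write $\psi=\psi_{v,i}$, and define
\[
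 g(z)=\frac1n\Big\{\sum_{k=0}^{m-1}(k+1)c_k\chi(z+k)^3+(m+1)c_m\Big\}.
\]
Passing from $i$ to $i+1$ multiplies $c_k$ by $(1+1/n)^{k+1}$. Hence
\begin{equation}\label{eq:gain}
 \psi_{v,i+1}\ge\psi+g.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $(\xi,y)$ be either $(\bar Y_v,\sigma\tau X_j)$ or
$(Y_v^\circ,\sigma\tau G_j')$. For $z\in\R$, put
\[
 \zeta=\frac{\psi(z+\xi)}{\psi(z)}-1,\qquad
 a=\frac{2\psi'(z)y}{\psi(z)},\qquad
 \beta=\tau^2\,\frac{2\psi''(z)-\psi'(z)}{\psi(z)},\qquad
 \rho=\frac{g(z)}{\psi(z)}.
\]
If $A$ is large and then $\eta$ is small, we have
\begin{gather}
 |\E\zeta-\beta|+\E\,\omega(a)+\E H(\zeta-a)+\E J(\zeta)\le C\rho/A,
 \label{eq:scalar1}\\
 \rho\le1,\qquad\E\zeta\le1,\qquad\Pp\{g(z+\xi)\ge g(z)/2\}\ge1/2.
 \label{eq:scalar2}
\end{gather}
\end{lemma}

\begin{proof}
Put $w=\Delta_j(u)/n=\E\,\omega(\tau X_j)$. By \eqref{eq:Delta} and
\eqref{eq:small}, for small $\eta$,
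\[
 \tau\le6\eta\le1/9,\qquad\lambda\le m\le n-1,\qquad
 \tfrac38\tau^3\le w\le\lambda/(An).
\]
In particular $\rho\le1$. For both types of row, $\E\,\omega(y)$ and
$\E(1\wedge|\xi|^3)$ are at most $Cw$.

\emph{Shifts and derivatives.}
The identity $\lambda c_k=(k+1)c_{k+1}$ and the bound $\lambda\le m$ give
$\lambda\psi(z+1)\le2ng(z)$. With $\theta=\psi(z+1)/\psi(z)\ge1$, it
follows that
\begin{equation}\label{eq:theta}
 \theta w\le2\rho/A,\qquad\theta\le\tau^{-3}\quad\text{if }A\ge6.
\end{equation}
Derivatives of $\chi^3$ vanish on $(-\infty,-\delta]$, and
$\chi(x+1/2)=1$ for $x>-\delta$. Also
$|(\chi^3)^{(r)}|\le C\chi^{3-r}$ for $r\le3$. H\"older's inequality for
the sum over $k$ therefore gives
\begin{equation}\label{eq:deriv}
 |\psi^{(r)}(z)|\le C\theta^{r/3}\psi(z)\quad(r=1,2),\qquad
 \sup_{x\le1/2}|\psi'''(z+x)|\le C\theta\psi(z).
\end{equation}

\emph{Large Gaussian increments.}
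The second bound in \eqref{eq:theta} holds at every $z$. Iterating it
shows that $1+\zeta$ and $(1+\zeta)^{-1}$ are at most
$\tau^{-3(|\xi|+1)}$. For a Gaussian row with $|y|>1/9$, we have
$|\xi|+1\le20\tau|G_j'|$. Since $\tau\log(1/\tau)\le1/e$,
\begin{equation}\label{eq:gausstail}
 \E\big[|\zeta|+J(\zeta);|y|>1/9\big]
 \le2\,\E\big[e^{23|Z|};|Z|>1/(9\tau)\big]\le C\tau^3\le Cw.
\end{equation}

\emph{The Taylor remainder.}
Put $s=y^2$ for an original row and $s=\tau^2$ for a Gaussian row. Let
\[
 a_2=\{2\psi''(z)y^2-\psi'(z)s\}/\psi(z),\qquad a_3=\zeta-a-a_2.
\]
Then $\E a=0$ and $\E a_2=\beta$. By \eqref{eq:deriv},
$|a|\le C\theta^{1/3}|y|$ and $|a_2|\le C\theta^{2/3}(y^2+\tau^2)$.

If $|y|\le1/9$, then $\xi=2y-s\in[-1/4,1/4]$, and Taylor's theorem gives
$|a_3|\le C\theta(|y|^3+\tau^3)$. If $|y|>1/9$, then
$|a|+|a_2|\le C\theta\,\omega(y)$. In this case an original row has
$|\zeta|\le\theta$, because $\xi\le1$, and a Gaussian row is covered by
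\eqref{eq:gausstail}. Thus $\E|a_3|\le C\theta w$. Furthermore,
\[
 \omega(a)\le C\theta\,\omega(y),\qquad
 H(a_2+a_3)\le C\theta\{\omega(y)+\tau^3\}+C|a_3|.
\]
By \eqref{eq:theta}, the first three terms of \eqref{eq:scalar1} are at
most $C\rho/A$. Since $|\beta|\le C(\theta w)^{2/3}$, we also get
$\E\zeta\le1$ for large $A$.

\emph{Downward moves.}
The event $\xi<-1/4$ occurs only for a Gaussian row with $|y|>1/9$. Its
probability is at most $1/4$ for small $\eta$, and its contribution to
$\E J(\zeta)$ is covered by \eqref{eq:gausstail}.

Suppose $\xi\ge-1/4$. The $k$th term of $\psi$ or $g$ can then decrease
only if $k<m$ and $-\delta<z+k<1/4$. If there is no such $k$, the proof is
complete. Otherwise it is unique, the terms below $k$ vanish at $z$, and
\[
 \psi(z)=f+h,\qquad f=c_k\chi(z+k)^3,\qquad h=\sum_{l>k}c_l\ge c_{k+1}.
\]
The terms above $k$ do not change, and $\rho\ge(k+1)/n$.

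If $f\le h$, the terms above $k$ carry at least half of both $\psi(z)$ and
$g(z)$. Then $J(\zeta)=0$ and $g(z+\xi)\ge g(z)/2$.

If $f>h$, the same conclusions hold outside the event
$\mathcal B=\{\chi(z+k+\xi)^3<\chi(z+k)^3/2\}$. Since $\chi$ is Lipschitz,
$\mathcal B$ implies $|\xi|\ge\chi(z+k)/C$. Markov's inequality gives
$\Pp(\mathcal B)\le Cwc_k/f$. On $\mathcal B\cap\{\xi\ge-1/4\}$ we have
$J(\zeta)\le2f/h$. Consequently
\[
 \Pp(\mathcal B)+\E[J(\zeta);\xi\ge-1/4]
 \le\frac{Cwc_k}{c_{k+1}}=\frac{Cw(k+1)}\lambda
 \le\frac{C(k+1)}{An}\le\frac{C\rho}A.
\]
For large $A$ this is at most $1/4$, which proves the remaining claims.
\end{proof}

\subsection{Replacing one row}

\begin{lemma}\label{lem:step}
If $A$ is large and then $\eta$ is small, both inequalities in
\eqref{eq:step} hold.
\end{lemma}

\begin{proof}
We first record that, for $x>-1$ and $a\in\R$,
\begin{equation}\label{eq:recip}
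 \Big|\frac1{1+x}-1+x-a^2\Big|\le C\{\omega(a)+H(x-a)+J(x)\}.
\end{equation}
If $|a|$ and $|x-a|$ are at most $1/4$, the left side is at most
$2|x|^3+|x^2-a^2|$. By Young's inequality this is at most
$C(|a|^3+|x-a|^{3/2})$. Otherwise the expression in braces is bounded below
by a positive constant, and the left side is at most
$J(x)+3+|x-a|+|a|+a^2$.

Fix $z\in\R^V$. Attach the index $v$ to the quantities of
Lemma~\ref{lem:scalar}, evaluated at $z_v$. Put
$\Psi=1+\sum_v\psi_v(z_v)$ and $p_v=\psi_v(z_v)/\Psi$, so that
$\sum_vp_v<1$. For either increment vector $\xi\in\{\bar Y,Y^\circ\}$, let
\[
 \bar\zeta=\sum_vp_v\zeta_v,\qquad\bar a=\sum_vp_va_v,\qquad
 \bar\rho=\sum_vp_v\rho_v\le1.
\]
Then $\Psi\{1-F_i(z+\xi)\}=1/(1+\bar\zeta)$. Apply \eqref{eq:recip} to
$(\bar\zeta,\bar a)$, then Jensen's inequality with the weights $p_v$, and
then \eqref{eq:scalar1}. This gives
\begin{equation}\label{eq:expand}
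 \Big|\E\frac1{1+\bar\zeta}-\Theta\Big|\le\frac{C\bar\rho}A,\qquad
 \Theta=1-\sum_vp_v\beta_v+\E\bar a^2.
\end{equation}
The variable $\bar a$ is a fixed linear function of the incoming row. Both
rows have covariance $R$, so $\Theta$ is the same for $\bar Y$ and
$Y^\circ$. This is the only place where the joint law is used.

By \eqref{eq:gain}, $\Psi\{1-F_{i+1}(z+\xi)\}\le1/(1+\bar\zeta+D)$, where
\[
 D=\tfrac12\sum_vp_v\rho_v\1_{\{g_v(z_v+\xi_v)\ge g_v(z_v)/2\}}\le1.
\]
By \eqref{eq:scalar2} and Markov's inequality, the event
$\{1+\bar\zeta\le8\}$ has probability at least $3/4$. Its intersection with
each of the events in $D$ has probability at least $1/4$. Hence
\[
 \E\Big[\frac1{1+\bar\zeta}-\frac1{1+\bar\zeta+D}\Big]
 \ge\frac1{72}\,\E[D;1+\bar\zeta\le8]\ge\frac{\bar\rho}{576}.
\]
Combining this with \eqref{eq:expand}, for any
$\xi,\xi'\in\{\bar Y,Y^\circ\}$ we obtain
\[
 \Psi\{\E F_{i+1}(z+\xi')-\E F_i(z+\xi)\}
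 \ge\bar\rho\Big(\frac1{576}-\frac{2C}A\Big).
\]
This is nonnegative for large $A$.
\end{proof}

\subsection{A relative Gaussian boundary estimate}

\begin{lemma}\label{lem:shift}
Let $0<\delta\le1$. For all $s_1,\ldots,s_d\ge0$,
\begin{equation}\label{eq:shift}
 \Pp(G_j^2>s_j\some j)\le e^{2\sqrt\delta}\,\Pp(G_j^2>s_j+\delta\some j).
\end{equation}
The same inequality holds with $G_j^2$ replaced by $E_j(|G_j|)$, where
\[
 E_j(t)=\sup_{0\le u\le2b_j}\{2ut-u^2+\Gamma_j(u)\},
\]
the $\Gamma_j$ are nonnegative nondecreasing functions, and
$s_j+\delta<4b_j^2$. Finally, $\Pp(\max_j|G_j|>x)/\barPhi(x)$ is
nonincreasing in $x\ge0$.
\end{lemma}

\begin{proof}
Let $U$ be a centered Gaussian vector with unit variances and nonsingular
covariance. Put $f(x)=\Pp(U_l>x_l\some l)$ and
\[
 h_l(s)=\Pp(U_k\le x_k+s\text{ for all }k\ne l\mid U_l=x_l+s).
\]
By Gaussian regression, $h_l$ is nondecreasing, since all correlations are
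at most one. Also $-\partial_lf(x)=\phi(x_l)h_l(0)$. Decomposing according
to the index that maximizes $U_l-x_l$ gives
\[
 \sum_l\frac{\barPhi(x_l)}{\phi(x_l)}|\partial_lf(x)|
 \le\sum_l\int_0^\infty\phi(x_l+s)h_l(s)\,ds=f(x).
\]
For equal thresholds, this says that $f/\barPhi$ is nonincreasing. In
general, use $\phi(x)/\barPhi(x)\le1+x$ for $x\ge0$, and
\[
 (1+\sqrt{s+\delta})(\sqrt{s+\delta}-\sqrt s)\le2\sqrt\delta.
\]
Thus $\log f$ decreases by at most $2\sqrt\delta$ along the segment from
$(\sqrt{s_l})_l$ to $(\sqrt{s_l+\delta})_l$. Approximating $(G,-G)$ by
such vectors $U$ proves \eqref{eq:shift} and the last assertion.

For $0\le t\le2b_j$, the difference
$E_j(t)-t^2=\sup_u\{\Gamma_j(u)-(u-t)_+^2\}$ is nondecreasing in $t$. For
$t\ge2b_j$ we have $E_j(t)\ge4b_j^2$. Put
$s_j'=\inf\{t^2:t\ge0,\ E_j(t)>s_j\}$. Then $E_j(t)>s_j$ implies
$t^2\ge s_j'$, while $t^2>s_j'+\delta$ implies $E_j(t)>s_j+\delta$. Now
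apply \eqref{eq:shift} with $s_j'$.
\end{proof}

\appendix
\section{Details for the inference statements}\label{app}

\subsection{Polynomial dimension}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Put $c=c_\alpha(R)$ and $b^2=c^2+h=O(\log n)$. Since $d\mu(b)^{k+1}\to0$,
the variables of Theorem~\ref{thm:main} satisfy $\max_jN_j\le k$ with
probability tending to one, uniformly over the class. For the upper bound
it therefore suffices to prove
\[
 \Pp\Big(\max_jG_j^2>c^2-r\Big)\le\Pp(Z^2>z_\alpha^2-r),\qquad r=k-h.
\]
We may assume $r<z_\alpha^2$. By the last assertion of
Lemma~\ref{lem:shift}, the left side is at most
$\alpha\barPhi(\sqrt{c^2-r})/\barPhi(c)$. This ratio is nonincreasing in
$c$, because
$x\barPhi(x)/\phi(x)=\int_0^\infty e^{-s-s^2/(2x^2)}\,ds$ is increasing.
Its value at $c=z_\alpha$ is the required bound.

For the lower bound, let all off-diagonal entries of $R_n$ equal
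$1-n^{-(q-2)/q}$. Then $\max_j|G_j-Z|\to0$ in probability for a suitable
$Z$, and $c\to z_\alpha$. For fixed $u,\kappa>0$ we have
$d\mu(u)^k\to\infty$, so $\max_j\Pi_j(\kappa\mu(u))\ge k$ with probability
tending to one. Taking $u=\min(|Z|,2b)$ gives
$\liminf p_\kappa(b,R_n)\ge\Pp(Z^2+k>z_\alpha^2+h)$. Apply
Theorem~\ref{thm:sharp} and let $\eps\downarrow0$.
\end{proof}

\subsection{Estimated correlations}\label{app:feasible}

Form the differences $D_i=(X_{2i}-X_{2i-1})/\sqrt2$ and split them into
$B=\lceil\sqrt{nL}\rceil$ blocks of equal size, discarding any remainder.
For each pair $(j,k)$, take the median of the block averages of
$D_{ij}D_{ik}$. Rescale the resulting matrix to unit diagonal, and let
$\widehat R$ be a nearest correlation matrix in the entrywise maximum norm.
If a diagonal entry vanishes, put $\widehat R=I$.

The products have bounded moments of order $q/2\in(1,2)$. For $N$ iid
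centered variables and $1\le p\le2$, the inequality of \citet{VBE} states
that $\E|\sum_iU_i|^p\le2N\E|U_1|^p$. Hence each block average is within
$C(B/n)^{1-2/q}$ of $R_{jk}$ with probability at least $3/4$. Hoeffding's
inequality for the medians gives
\begin{equation}\label{eq:Rhat}
 \max_{j,k}|\widehat R_{jk}-R_{jk}|\le e_n:=C(L/n)^{(q-2)/(2q)},
\end{equation}
except with probability $d^2e^{-B/8}\to0$.

\begin{proof}[Proof of Corollary~\ref{cor:feasible}]
Let $U,U'$ be centered Gaussian vectors whose covariances differ entrywise
by at most $e_n$, and let $M_\lambda(y)=\lambda^{-1}\log\sum_le^{\lambda y_l}$.
By \citet[Theorem~1]{CCK},
\[
 |\E f(M_\lambda(U))-\E f(M_\lambda(U'))|
 \le(\|f''\|_\infty/2+\lambda\|f'\|_\infty)e_n.
\]
Apply this to the $2d$ signed coordinates, with $r=e_n^{1/4}\sqrt L$,
$\lambda=2L/r$, and $f$ a smooth step of width $r/2$. On \eqref{eq:Rhat} it
gives $c_\alpha(\widehat R)\ge c'-r$, where $c'=c_{\alpha'}(R)$ and
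$\alpha'=\alpha+C\sqrt{e_n}$. Since $c'\le C\sqrt L$, we obtain
\[
 c_\alpha(\widehat R)^2\ge c'^2-Ce_n^{1/4}L=c'^2-o(L/\ell),\qquad
 \ell=\log(n/L)\to\infty.
\]

Put $k=k_n(\gamma/2)$. Along a subsequence on which $L/\ell$ is bounded,
the error $o(L/\ell)$ is $o(1)$. If $L/\ell\to\infty$, it is eventually
smaller than $k_n(\gamma)-k$. Hence, on \eqref{eq:Rhat}, $x\ge b^2$ for a
deterministic $b^2=c'^2+k-o(1)$, with $1\le b^2\le CL$.

The Poisson means in Theorem~\ref{thm:main} at this threshold are at most
$\nu=CLe^{-(q-2)\ell/2}$. Also $k+1\ge(2+\gamma/2)L/\{(q-2)\ell\}$.
Therefore
\[
 \Pp\Big(\max_jN_j>k\Big)\le d\Big(\frac{e\nu}{k+1}\Big)^{k+1}
 \le\exp\Big\{L-(1-o(1))\frac{(q-2)(k+1)\ell}2\Big\}\to0.
\]
By Lemma~\ref{lem:shift}, $\Pp(\max_jG_j^2>b^2-k)\le\alpha+o(1)$. Apply
\eqref{eq:upper} and let $\eps\downarrow0$.
\end{proof}

\subsection{When the Poisson term is negligible}\label{app:earlier}

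Let $b=c_\alpha(R)$, and suppose the $N_j$ have means at most
$\nu=C\mu(b)<1$. The Poisson term adds the probability
\[
 D_n=\Pp\Big(\max_jG_j^2\le b^2<\max_j\{G_j^2+N_j\}\Big).
\]
Since $\E e^{Z^2/4}=\sqrt2$, a union bound gives
\[
 D_n\le\sqrt2\,e^{-b^2/4}\sum_j\E[e^{N_j/4};N_j\ge1]\le Cdn^{1-q/2}.
\]

Now suppose $R_{jk}\le1-a$ for $j\ne k$. Lemma~5.10 of \citet{SZ}, applied
with the score $t|t|$ and the two sign groups, states that
\[
 \Pp\Big(\max_jG_j^2\le b^2,\ \sum_je^{-\lambda(b^2-G_j^2)}>2e^{\lambda/2}\Big)
 \le\frac C{a\lambda}\qquad\text{for }\lambda\ge C/a.
\]
Take $\lambda=\frac12\log(1/\nu)$. For $s\ge0$ we have
$\Pp(N_j>s)\le\nu^{\lfloor s\rfloor+1}\le\nu^{1/2}e^{-\lambda s}$. It
follows that $D_n\le2\nu^{1/4}+C/\{a\log(1/\nu)\}$.

\begin{thebibliography}{99}\small

\bibitem[von Bahr and Esseen(1965)]{VBE}
von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute
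moment of a sum of random variables, $1\le r\le2$.
\emph{Ann. Math. Statist.} 36, 299--303.

\bibitem[Chang et~al.(2025)]{CTUK}
Chang, W., Takatsu, K., Urban, K. and Kuchibhotla, A.~K. (2025). The
Berry--Esseen bound for high-dimensional self-normalized sums. Preprint.

\bibitem[Chatterjee(2006)]{CHAT}
Chatterjee, S. (2006). A generalization of the Lindeberg principle.
\emph{Ann. Probab.} 34, 2061--2076.

\bibitem[Chernozhukov et~al.(2015)]{CCK}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and
anti-concentration bounds for maxima of Gaussian random vectors.
\emph{Probab. Theory Related Fields} 162, 47--70.

\bibitem[Chernozhukov et~al.(2026)]{CCKK}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp
high-dimensional Gaussian approximations over rectangles without
covariance restrictions. arXiv:2611.21474.

\bibitem[Das(2024)]{DAS}
Das, D. (2024). Central limit theorem and near classical Berry--Esseen rate
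for self normalized sums in high dimensions. \emph{Bernoulli} 30.

\bibitem[Gao and Zhang(2026)]{GZ}
Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under
unrestricted covariance. arXiv:2608.30221.

\bibitem[Jing et~al.(2003)]{JSW}
Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type
large deviations for independent random variables.
\emph{Ann. Probab.} 31, 2167--2215.

\bibitem[Kock(2026)]{KOCK}
Kock, A.~B. (2026). Preprint, Theorems 3.1 and 4.1, as reported in Su and
Zhao (2026, Section~1.1).

\bibitem[Lopes and Masini(2026)]{LM}
Lopes, M.~E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap
approximation: near $1/\sqrt n$ rates with general covariance.
arXiv:2611.17923.

\bibitem[Pinelis(2014)]{PIN}
Pinelis, I. (2014). On the Bennett--Hoeffding inequality.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 15--27.

\bibitem[Qiu et~al.(2025)]{QCS}
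Qiu, J., Chen, S.~X. and Shao, Q.-M. (2025). Self-normalized Cram\'er type
moderate deviation theorem for Gaussian approximation.
\emph{Ann. Statist.} 53.

\bibitem[Shao(1997)]{SHAO}
Shao, Q.-M. (1997). Self-normalized large deviations.
\emph{Ann. Probab.} 25, 285--328.

\bibitem[Su and Zhao(2026)]{SZ}
Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized
central limit theorems. arXiv:2611.31060.

\bibitem[Wu(2026)]{WU}
Wu (2026). Preprint, as reported in Su and Zhao (2026, Sections 1.1
and~2.5).

\end{thebibliography}
\end{document}
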